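\documentclass[prl,twocolumn]{revtex4}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Removing the inhomogeneous damping of an NV center ensemble coupled
with a superconducting flux qubit by applying periodic magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A superconducting flux qubit can exchange quantum states with an ensemble
of NV centers through the vacuum Rabi oscillation. A static magnetic field
is known to nearly double the lifetime of this oscillation by suppressing
the strain broadening, but the magnetic broadening remains. Here, we prove
that a periodic field of finite amplitude can remove the damping due to
both. The field acts only between the $m_s=\pm1$ levels, so that no spin is
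inverted, saturated or discarded. Level repulsion between these two levels
opens a spectral hole that traps the whole Rabi cycle, and the error after
any number of cycles is bounded by a constant times the error of one cycle.
For every distribution of strain and magnetic fields with Lorentzian or
lighter tails, the contrast approaches unity with increasing field,
uniformly in time and at a fixed Rabi frequency.
\end{abstract}

\maketitle

Hybrid devices divide the tasks of a quantum computer between a system that
is easy to control and a system that is slow to decohere \cite{xiang}. A
well studied example is a superconducting circuit, such as a flux qubit
(FQ), coupled with an ensemble of nitrogen-vacancy (NV$^-$) centers in
diamond \cite{marcos,zhu2011,kubo,saito}. The two parts exchange a state
through the vacuum Rabi oscillation (VRO). This oscillation is damped
mainly because each center feels a different strain and a different
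magnetic field.

Matsuzaki \emph{et al.} observed that a static field of $2.6$ mT nearly
doubles the lifetime of the VRO \cite{matsuzaki}. They traced the
improvement to a suppression of the strain broadening. They also pointed
out that the field cannot affect the magnetic broadening from the P1
centers, which commutes with the Zeeman term.

Several other remedies are known. Cavity protection
\cite{kurucz,diniz,putz2014} fails for a Lorentzian line. A periodic
modulation of the cavity frequency was recently predicted to extend the
storage time of a Gaussian ensemble by an order of magnitude \cite{gupta},
but it cannot suppress a Lorentzian broadening either. Continuous microwave
dressing narrows a Lorentzian line, and leaves a smaller but nonzero
damping \cite{cai}. Echo memories require an inversion of the ensemble
\cite{julsgaard,grezes}. Spectral filtering \cite{bensky} and hole burning
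\cite{krimer,putz2017} can ideally stop the damping. However, they do so by
shelving or saturating spins, at a cost in coupling strength or contrast.

In this paper, we show that the damping due to both strain and magnetic
fields can be removed while the ensemble is left intact. We obtain three
results for the model of Ref.~\cite{matsuzaki}. First, one suitable
rotation of the $m_s=\pm1$ levels per cycle prevents the error from
accumulating, for any distribution of the disorder [Eq.~(\ref{first})].
Second, this rotation can have a finite amplitude, even if the distribution
extends far beyond that amplitude [Eq.~(\ref{second})]. Third, for an
explicit periodic field, all maxima of the VRO approach one and all minima
approach zero as the amplitude grows [Eq.~(\ref{third})]. We also solve a
limiting case exactly, where the lifetime for the parameters of
Ref.~\cite{matsuzaki} increases from $68$ ns to $166$ ns. All of these
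results are analytical.

Let us describe the model. The FQ drives transitions from the state
$|0\rangle$ of each center to the doublet $|\pm1\rangle$, whose Pauli
matrices we denote by $\bt$. In the frame rotating at the zero field
splitting $D$, the Hamiltonian of the $k$th doublet is ($\hbar=1$)
\begin{equation}
H_k(t)=\big(\bh_k+\bff(t)\big)\cdot\bt ,\qquad
\bh_k=(E_1^{(k)},E_2^{(k)},b_k).
\label{doublet}
\end{equation}
Here $E^{(k)}_{1,2}$ denote the strain, $b_k$ denotes the Zeeman shift from
the P1 centers and the nitrogen nucleus, and $\bff$ denotes the control. A
field along the NV axis gives $f_z=g_e\mu_BB_z$. A transverse field gives
$f_x+if_y=(g_e\mu_B)^2(B_x+iB_y)^2/2D$ in second order, together with a
common shift that we absorb in the detuning $\omega_c$ of the FQ. An
electric field can also supply $f_x$ and $f_y$ \cite{dolde}. The control
leaves $|0\rangle$ unchanged, and so it creates no excitations.

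The FQ couples with strength $g_k$ to the bright state
$u_k=(e^{i\phi_k},e^{-i\phi_k})^T/\sqrt2$. We define $G^2=\sum_kg_k^2$ and
the ensemble average $\overline{X}=\sum_kg_k^2X_k/G^2$, which becomes an
integral for a continuous distribution. With one excitation and the
rotating wave approximation, the equations of motion are
\begin{eqnarray}
i\dot c&=&\omega_cc+G\,\overline{u^\dagger\psi},\nonumber\\
i\dot\psi_k&=&H_k(t)\psi_k+Gu_kc .
\label{motion}
\end{eqnarray}
A state $\Psi=(c,\psi)$ has the squared norm $|c|^2+\overline{|\psi|^2}$.
The initial state is the excited FQ, $e=(1,0)$, and the measured signal is
$P=|c|^2$. We restore the homogeneous decay and the small spread of $D$
later.

In Ref.~\cite{matsuzaki}, the strains and the P1 field are independent
Lorentzian variables with half widths $\gamma_E$ and $\gamma_B$, and the
hyperfine shift is $0$ or $\pm A_{\rm HF}$. Our first two results need no
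assumption on the distribution. For the third we only assume that, with the
weights of the ensemble average,
\begin{equation}
{\rm Prob}\,(|\bh|>x)\le\gamma/x\qquad\mbox{for all }x>0 .
\label{tail}
\end{equation}
The Lorentzian model satisfies this with
$\gamma=4(2\gamma_E+\gamma_B+A_{\rm HF})$, because $|\bh|>x$ requires one
of the four contributions to exceed $x/4$.

We begin by showing that no static field can stop the damping in the
Lorentzian model. For constant $\bff$, the Green function of the FQ is
$[z-\omega_c-\Sigma(z)]^{-1}$, where
$\Sigma(z)=\int\sigma(\omega)d\omega/(z-\omega)$ and
$\sigma(\omega)=G^2\,\overline{u^\dagger\delta(\omega-H)u}$. Since $\bh$
has a positive continuous density, $\sigma$ is positive and continuous for
$\omega\ne0$. Near such a frequency the Green function is at most
$1/|{\rm Im}\,\Sigma|$, which stays bounded as $z$ approaches the real
axis. The spectral measure of $e$ is therefore absolutely continuous,
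except possibly for one line at $\omega=0$. By the Riemann-Lebesgue lemma
$P(t)$ tends to a constant, and the VRO dies out.

Our scheme repeats the following cycle. First, the FQ interacts with the
ensemble for a time $T$ under some field $\bff(t)$. Second, the coupling is
switched off and a pulse rotates the doublets by $K_k\in{\rm SU}(2)$.
During this pause the detuned FQ acquires an adjustable phase. The same
pulse and the same phase are used in every cycle.

Let $U_k(t)$ be the propagator of $H_k(t)$. It belongs to SU(2), because
$H_k$ is traceless. In the interaction picture, the propagator $S(t)$ of
the first stage is generated by
\begin{equation}
H_I=G\big(|v\rangle\langle e|+|e\rangle\langle v|\big),\quad
v_k(t)=e^{-i\omega_ct}U_k^\dagger(t)u_k .
\end{equation}
The whole cycle is the unitary operator
\begin{equation}
F=\big(e^{i\alpha}\oplus M\big)S(T),\qquad M_k=K_kU_k(T),
\end{equation}
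where $\alpha$ is the total free phase of the FQ. We write the $\psi_k$
component of $[S(T)-1]\Psi$ as
\begin{equation}
L_k\Psi=-iG\int_0^TU_k^\dagger(t)u_k\,c(t)\,dt ,
\label{L}
\end{equation}
where $c(t)$ solves Eq.~(\ref{motion}) with the initial state $\Psi$. A
perfect $2\pi$ rotation between the FQ and a collective mode has $S(T)=1$.
So we define the error of one cycle by
\begin{equation}
\delta=\overline{\|L\|_2^2}\le\|S(T)-1\|_2^2 ,
\label{delta}
\end{equation}
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. We write $\|\cdot\|$ for
the operator norm.

Our first result concerns an ideal pulse, $K_k=K$. \emph{For any
distribution of $\bh$ and any first stage, there are a rotation $K$ and a
phase $\alpha$ such that the probability $P_n$ after $n$ cycles obeys}
\begin{equation}
P_n\ge1-4\delta\qquad\mbox{for all }n .
\label{first}
\end{equation}
\emph{Moreover, for $0<q<1$, a uniformly random $K$ admits such a phase
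with probability at least $1-q$ if $\delta$ is replaced by $\delta/q$.}

To prove this, we look for a state $\Phi=(1,\chi)$ with $F\Phi=\Phi$. The
spin part of this equation is $M_k(\chi_k+L_k\Phi)=\chi_k$, or
\begin{equation}
\chi_k=(M_k^\dagger-1)^{-1}L_k\Phi .
\label{fixed}
\end{equation}
The eigenvalues of $M_k$ are $e^{\pm i\theta_k}$ with $0\le\theta_k\le\pi$,
and both lie at the distance $\|M_k-1\|=2\sin(\theta_k/2)$ from one. Hence
the linear map on the right of Eq.~(\ref{fixed}) has norm at most $\beta$,
where
\begin{equation}
\beta^2=\overline{\|L\|_2^2\,\|M-1\|^{-2}} .
\label{beta}
\end{equation}
If $\beta<1$, Eq.~(\ref{fixed}) is solved by iteration, and the solution
obeys $\|\chi\|\le\beta\|\Phi\|$. The weight of the FQ in $\Phi$ is
therefore $Z=\|\Phi\|^{-2}\ge1-\beta^2$. Now $F$ preserves both the norm of
$\Phi$ and its spin part. The FQ component of $F\Phi$ must then have
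modulus one, and we choose $\alpha$ to make it equal to one. This does not
change Eq.~(\ref{fixed}), and so $F\Phi=\Phi$ holds exactly. The part of
$e$ orthogonal to $\Phi$ has the squared norm $1-Z$, which gives
\begin{equation}
{\rm Re}\langle e|F^n|e\rangle\ge2Z-1,\qquad\|F^ne-e\|\le2\beta
\label{eternal}
\end{equation}
for all $n$. Thus $P_n\ge1-4\beta^2$. This inequality and the second bound
in Eq.~(\ref{eternal}) are trivially true for $\beta\ge1$.

It remains to bound $\beta$. We denote the average over the pulse by $\E$.
If $K$ has the uniform (Haar) distribution, so has $M_k=KU_k(T)$, whatever
$\bh_k$ is. The angle $\theta_k$ then has the density
$(2/\pi)\sin^2\theta$, and
\begin{equation}
\E\,\|M_k-1\|^{-2}=\frac2\pi\int_0^\pi
\frac{\sin^2\theta\,d\theta}{4\sin^2(\theta/2)}=1 .
\label{haar}
\end{equation}
Exchanging the two averages gives $\E\beta^2=\delta$. So some $K$ has
$\beta^2\le\delta$, and Markov's inequality gives the statement for a
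random $K$. This proves Eq.~(\ref{first}). Since the ground state is
invariant, Eq.~(\ref{eternal}) also protects any superposition state of the
FQ.

A real pulse has a finite amplitude $\Omega$, and a Lorentzian ensemble
always contains centers with $|\bh_k|\gg\Omega$ that it can hardly tilt.
Our second result shows that these centers do not destroy the bound state.
We use a pulse of three steps, each of duration $\pi/\Omega$. The field is
constant during each step, and its three values are drawn independently and
uniformly from the ball $|\bff|\le\Omega$. The disorder acts throughout the
pulse. \emph{For any distribution of $\bh$ and any first stage, we have}
\begin{equation}
\E\beta^2\le2300\,\delta_\Omega,\qquad
\delta_\Omega=\overline{(1+|\bh|/\Omega)^{3/2}\|L\|_2^2}.
\label{second}
\end{equation}

To derive this, we fix one center and put $\rho=1+|\bh|/\Omega$. One step
gives the rotation $J=e^{-ir\bn\cdot\bt}$, where $r\bn$ has the density
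$3/4\pi^4$ in a ball of radius $\pi$ centered at $\pi\bh/\Omega$. We regard
SU(2) as the unit sphere in four dimensions, on which the operator norm is
the Euclidean distance. The polar angle of $J$ is
$\tilde r=\arccos(\cos r)$. For a fixed $V=e^{-i\theta\bmm\cdot\bt}$ with
$0\le\theta\le\pi$, we write $s(V)=\sin\theta$. Comparing the polar angles,
and then the components perpendicular to $\bn$, we find
\begin{equation}
\|J-V\|\ge\max\Big\{\frac2\pi|\tilde r-\theta|,\
s(V)|\bn\times\bmm|\Big\}.
\end{equation}
A ray from the origin crosses the ball in an interval of length at most
$2\pi$, on which $\tilde r$ takes almost every value at most twice. Along
the ray we therefore have
$\int dr\,\|J-V\|^{-2}\le4\pi/(s(V)|\bn\times\bmm|)$. The rays that meet
the ball fill a solid angle ${\cal A}$ with
$\sqrt{{\cal A}/4\pi}\le\min(1,\Omega/|\bh|)\le2/\rho$. At a given
${\cal A}$, the integral of $1/|\bn\times\bmm|$ is largest for two equal
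caps around $\pm\bmm$. For caps of half angle $\vartheta$ it equals
$4\pi\vartheta$, while
${\cal A}/4\pi=1-\cos\vartheta\ge4\vartheta^2/\pi^2$. So this integral is
at most $4\pi^2/\rho$. Using $r\le\pi\rho$ in the volume element, we obtain
\begin{equation}
\E\,\|J-V\|^{-2}\le12\pi\rho/s(V).
\label{stepa}
\end{equation}
Next, we use the identity
$s(JV)^{-2}=\|J-V^\dagger\|^{-2}+\|J+V^\dagger\|^{-2}$. Equation
(\ref{stepa}) and the Schwarz inequality give
\begin{equation}
\E\,s(JV)^{-1}\le\sqrt{24\pi\rho/s(V)} .
\label{stepb}
\end{equation}
Finally, $s(JV)<y$ requires $\tilde r$ to lie within $\pi y/2$ of $\theta$
or of $\pi-\theta$. The part of a sphere inside the ball has at most the
surface area $4\pi^3$ of the ball. So the density of $r$ is at most
$3/\pi$, and that of $\tilde r$ is at most $6/\pi$. The probability of
$s(JV)<y$ is then at most $12y$, and
\begin{equation}
\E\,s(JV)^{-1/2}\le\int_0^\infty\!\min\Big(1,\frac{12}{x^2}\Big)dx
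=2\sqrt{12}.
\label{stepc}
\end{equation}
We write $M=J_3J_2J_1U(T)$, and apply Eqs.~(\ref{stepa}), (\ref{stepb}) and
(\ref{stepc}) to $J_3$, $J_2$ and $J_1$ in this order. The result is
$\E\|M-1\|^{-2}\le12\pi\sqrt{24\pi}\cdot2\sqrt{12}\,\rho^{3/2}
<2300\rho^{3/2}$. With Eq.~(\ref{beta}), this proves Eq.~(\ref{second}).

Now let us specify a first stage with a small error. We take $\Omega\ge G$,
put $\nu=\Omega/\sqrt5$, and choose
\begin{eqnarray}
&&\bff(t)=\nu\,(\cos4\nu t,\ \sin4\nu t,\ 2),\nonumber\\
&&\omega_c=3\nu,\qquad T=4\pi/G .
\label{field}
\end{eqnarray}
This adds a rotating component to a static field like that of
Ref.~\cite{matsuzaki}. It is followed by the three-step pulse, so that
$|\bff|\le\Omega$ at all times. Below, $C$ denotes numerical constants that
do not depend on any parameter, on the number of centers, or on their
distribution. Our third result is the following. \emph{Assume
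Eq.~(\ref{tail}). For at least nine tenths of the pulses there is a phase
$\alpha$ such that, in every cycle and at every time $t$ of its first
stage,}
\begin{equation}
\Big|P-\cos^2\frac{Gt}2\Big|\le C\sqrt\eta,\qquad
\eta=\frac{\gamma}{\sqrt{G\Omega}}+\frac{G^2}{\Omega^2}.
\label{third}
\end{equation}
\emph{At the maxima and minima of the cosine squared, the deviation is at
most $C\eta$.} We stress that $\gamma$ may be larger than $G$, and that the
bound contains no factor growing with the number of cycles.

For the proof we use a standard comparison of propagators \cite{burgarth}.
Let the bounded Hamiltonians $H$ and $H^0$ generate $W$ and $W^0$, and let
$Q(t)=\int_0^t(H-H^0)dt'$. Integrating
$W^{0\dagger}W-1=-i\int W^{0\dagger}\dot QW\,dt'$ by parts gives, for
$t\le T$,
\begin{equation}
\|W-W^0\|\le\Big[1+\!\int_0^T\!(\|H\|+\|H^0\|)dt'\Big]\sup\|Q\| .
\label{compare}
\end{equation}
The same holds with the Hilbert-Schmidt norm for $W-W^0$ and $Q$.

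The field (\ref{field}) alone generates
$R(t)=e^{-2i\nu t\tau_z}e^{-i\nu t\tau_x}$, and $R^\dagger U_k$ is
generated by $R^\dagger(\bh_k\cdot\bt)R$. This operator contains only the
frequencies $2\nu$, $4\nu$ and $6\nu$. It has zero mean over the period
$\pi/\nu$, and so its integral never exceeds $\pi|\bh_k|/2\nu$ in norm.
Equation (\ref{compare}) with $H^0=0$ gives
\begin{equation}
\|U_k-R\|\le d_k=\min\Big\{2,\ \frac{\pi|\bh_k|}{2\nu}(1+|\bh_k|T)\Big\}.
\end{equation}
For $p>1$, integration of Eq.~(\ref{tail}) shows that the average of
$\min(1,|\bh|^p/\Lambda^p)$ is at most $p\gamma/[(p-1)\Lambda]$. Taking
$(p,\Lambda)=(2,\Omega)$ and $(4,\sqrt{G\Omega})$, we obtain
$\overline{d^2}\le C\gamma/\sqrt{G\Omega}$.

The unit vector $e^{-3i\nu t}R^\dagger u_k$ also has the period $\pi/\nu$.
Its mean is $v_k^0=\frac14(1+\tau_x)(1+\tau_z)u_k$, which has length $1/2$
for every $\phi_k$. Its oscillating part has a mean square below one, and
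therefore
\begin{equation}
\Big|\int_0^t(v_k-v_k^0)\,dt'\Big|\le\frac{\pi}{2\nu}+Td_k .
\end{equation}
Let $S^0(t)$ be the propagator with $v$ replaced by $v^0$. It describes a
perfect VRO with coupling $G/2$, and $S^0(T)=1$. The Hilbert-Schmidt form
of Eq.~(\ref{compare}) now gives
\begin{equation}
\|S-S^0\|_2^2\le2(1+6\pi)^2G^2\,
\overline{\Big(\frac{\pi}{2\nu}+Td\Big)^2}\le C\eta ,
\label{SS}
\end{equation}
and in particular $\delta\le C\eta$.

To bound $\delta_\Omega$, we use the fact that far detuned centers are
hardly excited. The equation of motion of $U_k$ can be written as
$U_k^\dagger=-(i\dot U_k^\dagger+U_k^\dagger\bff\cdot\bt)\,
\bh_k\cdot\bt/|\bh_k|^2$. We insert this in Eq.~(\ref{L}) and integrate the
first term by parts. A normalized state has $|c|\le1$ and
$|\dot c|\le|\omega_c|+G$, so that
\begin{equation}
\|L_k\|\le\frac{G\,[2+(|\omega_c|+G+\Omega)T]}{|\bh_k|}
\le\frac{C\Omega}{|\bh_k|}.
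\end{equation}
Since $L_k$ has rank at most two, $\|L_k\|_2^2\le2\|L_k\|^2$. The quantity
averaged in $\delta_\Omega$ is thus at most $C$ for $|\bh_k|>\Omega$, and
these centers have weight at most $\gamma/\Omega$. Hence
$\delta_\Omega\le2^{3/2}\delta+C\gamma/\Omega\le C\eta$. By
Eq.~(\ref{second}) and Markov's inequality, nine tenths of the pulses have
$\beta^2\le C\eta$. Equations (\ref{eternal}) and (\ref{SS}) then give
$\|S(t)F^ne-S^0(t)e\|\le C\sqrt\eta$ for all $n$ and $t$, which proves
Eq.~(\ref{third}). At a minimum the ideal state has no FQ component, and at
a maximum it has no spin component. The population of that component is
then at most $C\eta$, as claimed.

If the coupling is already strong, the field (\ref{field}) is unnecessary.
We may take $\bff=0$, $\omega_c=0$ and $T=2\pi/G$ in the first stage, and
$\Omega=G$ in the pulse. The same proof applies with $R=1$, $v_k^0=u_k$ and
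$d_k=\min(2,|\bh_k|T)$. It gives Eq.~(\ref{third}) with $\cos^2Gt$ and
$\eta=\gamma/G$. Thus a strong coupling protects even a Lorentzian ensemble
for all times, once one pulse is added after every second revival.

We now restore the remaining terms of Ref.~\cite{matsuzaki}. These are the
amplitude decay rates $\Gamma_c$ of the FQ and $\Gamma_b=\Gamma_d$ of the
doublet, and an independent Lorentzian spread of $D$ with half width
$\gamma_D$. When $\psi$ is eliminated from Eq.~(\ref{motion}), the last two
multiply the memory kernel by $e^{-\Gamma_s(t-t')}$, where
$\Gamma_s=\Gamma_b+\gamma_D$. For $\Gamma_c=\Gamma_s=\Gamma$, their only
effect is to multiply $P$ by $e^{-2\Gamma t}$, with $t$ the total elapsed
time. The lifetime of the protected VRO is then exactly $1/2\Gamma$,
independent of $\gamma_E$, $\gamma_B$ and $A_{\rm HF}$.

The constants in Eq.~(\ref{third}) are large, and so we illustrate the size
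of the effect with an exact solution. We consider the limit of a large
static field $f_z=\omega_c$, in which the strain and the coupling to
$|-1\rangle$ are negligible \cite{matsuzaki}. We keep the Lorentzian P1
broadening, which the static field cannot remove, and omit the hyperfine
shift. The coupling is $g=G/\sqrt2$. Without pulses the memory kernel is
$g^2e^{-\gamma_B(t-t')}$, which is that of one mode with the decay rate
$\gamma_B$. This remains true for any modulation of the FQ frequency within
this limit. On resonance, the $n$th revival has the height
$\exp(-n\pi\gamma_B/\sqrt{g^2-\gamma_B^2/4})$.

We apply one ideal swap $K=-i\tau_x$ per revival. Then $M_k^2=-1$, and
Eq.~(\ref{fixed}) becomes $\chi_k=(M_k-1)w_k/2$ with $w_k=L_k\Phi$. Since
$w_k$ lies along $|1\rangle$, the coupled component of $\chi_k$ is
$-w_k/2$, and $|\chi_k|^2=|w_k|^2/2$. We measure $t$ from the middle of the
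first stage. With this initial value for the spins, the FQ amplitude of the
bound state obeys, in the interaction picture,
\begin{equation}
\frac{d\tilde c}{dt}=-\frac{g^2}2\int_{-T/2}^{T/2}\!
{\rm sgn}(t-t')\,e^{-\gamma_B|t-t'|}\,\tilde c(t')\,dt' .
\label{exact}
\end{equation}
We take $\tilde c=\sin\omega t$, up to normalization, with
$\omega^2=g^2-\gamma_B^2$ and $\omega T=\pi+2\arcsin(\gamma_B/g)$. The
integrals of $e^{-\gamma_B|t-t'|}\tilde c(t')$ over $t'<t$ and $t'>t$ are
then $(\gamma_B\sin\omega t\mp\omega\cos\omega t)/g^2$, because the
boundary terms vanish for this $T$. Their difference verifies
Eq.~(\ref{exact}), and $\alpha$ compensates the change of sign of
$\tilde c$. Their sum gives
$\overline{|w|^2}=2\gamma_B\int\tilde c^2dt=\gamma_B(T+2\gamma_B/g^2)$.
Since $\tilde c(\pm T/2)^2=\omega^2/g^2$, we find
\begin{equation}
Z^{-1}=1+\frac{\gamma_B(g^2T+2\gamma_B)}{2\omega^2}.
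\end{equation}
The amplitude $\tilde c$ vanishes at $t=0$, so the bound state is a
complete exchange of the excitation with the ensemble.

Reference \cite{matsuzaki} gives $G/2\pi=13$ MHz and
$\gamma_B/2\pi=1.55$ MHz, for which $T=61$ ns and $Z=0.75$. Apart from the
homogeneous decay, every revival then exceeds $0.24$ by
Eq.~(\ref{eternal}). Their long-time average is at least $Z^2=0.56$, the
contribution of the bound state. With the static field alone the revivals
fall as $0.59^n$, which is about $0.005$ at $n=10$. The other rates are
$\Gamma_c/2\pi=0.3$ MHz and $\Gamma_s/2\pi=0.48$ MHz. The static field
gives the $1/e$ lifetime $1/(\Gamma_c+\Gamma_s+\gamma_B)=68$ ns. With the
pulses we obtain $1/2\Gamma_s=166$ ns, even for a worse FQ with
$\Gamma_c=\Gamma_s$. For equal rates the gain is $1+\gamma_B/2\Gamma$,
which grows without limit as the homogeneous coherence improves.

The reason for the protection is level repulsion. An error accumulates when
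a spin returns after one cycle with the same phase as the FQ, so that
successive leaks add up. For a two-level spin this is one condition on the
disorder. A line of unbounded support always contains spins that meet it,
and the analogue $\int d\theta/\sin^2(\theta/2)$ of Eq.~(\ref{haar})
diverges. For the doublet, the two phases are tied together as
$\pm\theta_k$, and resonance at zero phase requires $M_k=1$. This amounts
to three conditions. The pulse-averaged density of phases therefore
vanishes as $\theta^2$, which is fast enough to support a bound state
without a gap.

This argument builds on several known ideas. The repulsion of mirror levels
is familiar from random matrix theory \cite{altland}, and the narrow dark
state observed at the center of the NV line \cite{zhu2014} is a static
precursor of our hole. The finiteness of Eq.~(\ref{beta}) is analogous to
the Simon-Wolff condition for a point spectrum \cite{simon}. Swaps of
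$|\pm1\rangle$ are used in NV thermometry \cite{toyli,neumann}. Continuous
dressing of the doublet was demonstrated for a divacancy in SiC
\cite{miao}, and the field (\ref{field}) is of this known type. The usual
error bounds for such decoupling grow with time \cite{burgarth}, also when
fresh random pulses are drawn in each cycle \cite{viola}. Floquet bound
states in a band gap are known to halt dissipation \cite{chen}, and leakage
bounds valid for all times are known when there is a spectral gap
\cite{szabo}. What we add is a bound for all times that needs no gap and
allows disorder of unbounded range.

It is worth comparing Eq.~(\ref{third}) with the methods that reshape
$\sigma$. The dressed density of Ref.~\cite{cai} is positive at all
frequencies above a threshold. Below the threshold
$\omega-\omega_c-\Sigma(\omega)$ is increasing, and it has at most one
zero. Our argument for static fields then shows that the VRO dies out at
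any finite drive. Hole burning and filtering can create two undamped lines,
but their contrast is limited. Let the lines be at $\pm\lambda$, measured
from their midpoint, with FQ weights $Z_\pm$, so that their beat in $P$ has
the depth $4Z_+Z_-$. Their spin amplitudes are
$x_\pm=1/(\pm\lambda-\omega)$, normed with the weight $\sigma$.
Orthogonality requires
$-\langle x_+,x_-\rangle=\int\sigma\,d\omega/(\lambda^2-\omega^2)=1$. With
$Z_\pm^{-1}=1+\|x_\pm\|^2$, the Schwarz inequality gives
$(Z_+Z_-)^{-1}\ge4+\|x_++x_-\|^2$. Removing spins cannot raise $\sigma$
above its original maximum $\sigma_0$. For
$\kappa=\min(1/2,\,3\lambda/16\sigma_0)$, the range
$|\omega|<\kappa\lambda$ then supplies at most $1/2$ of the above integral,
and $\kappa\lambda<|\omega|<\lambda$ must supply at least $1/2$. Since
$x_++x_-=2\omega/(\lambda^2-\omega^2)$, we obtain
\begin{equation}
4Z_+Z_-\le(1+\kappa^2/2)^{-1}.
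\end{equation}
This contrast can approach one only if the Rabi frequency tends to zero. In
Eq.~(\ref{third}) it approaches one at the fixed coupling $G/2$.

Our results have some limitations. We have treated the disorder as static
and assumed that the coupling is off during the pulse. For finite
amplitudes we have taken the same $\bff$ for all centers, as for one
orientation of the NV axis in a uniform field. Shifts common to both levels
of a doublet, such as the spread of $D$, are not removed. An amplitude
$\Omega/2\pi=13$ MHz needs about $0.5$ mT along the axis but about $10$ mT
across it. For the sample of Ref.~\cite{matsuzaki}, our constants are too
large for Eq.~(\ref{third}) to give a useful number at accessible fields,
and the numbers quoted above rest on the solvable limit with ideal swaps.
On the other hand, no knowledge of the individual $\bh_k$ is needed: one
tries a few pulses and scans the single phase $\alpha$. An error of size
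$\epsilon$ in $\alpha$ and in each $K_k$ acts, up to a global phase, only
on the spin part of $\Phi$. It therefore displaces the normalized bound
state by at most $2\epsilon\beta$ per cycle.

In conclusion, we have shown that periodic magnetic fields of finite
amplitude can remove the damping of the VRO caused by both the strain and
the magnetic broadening of the NV$^-$ centers, which no static field can
do. The error does not accumulate from cycle to cycle, and within the model
it can be made arbitrarily small without inverting or discarding any spins.
The same mechanism should apply to other V-type emitters whose disorder
splits and mixes the two excited levels without shifting their center.

\begin{thebibliography}{99}
\bibitem{xiang} Z.-L. Xiang, S. Ashhab, J. Q. You, and F. Nori, Rev. Mod.
Phys. \textbf{85}, 623 (2013).
\bibitem{marcos} D. Marcos \emph{et al.}, Phys. Rev. Lett. \textbf{105},
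210501 (2010).
\bibitem{zhu2011} X. Zhu \emph{et al.}, Nature \textbf{478}, 221 (2011).
\bibitem{kubo} Y. Kubo \emph{et al.}, Phys. Rev. Lett. \textbf{107}, 220501
(2011).
\bibitem{saito} S. Saito \emph{et al.}, Phys. Rev. Lett. \textbf{111},
107008 (2013).
\bibitem{matsuzaki} Y. Matsuzaki \emph{et al.}, Phys. Rev. A \textbf{91},
042329 (2015); arXiv:1503.08950.
\bibitem{kurucz} Z. Kurucz, J. H. Wesenberg, and K. M{\o}lmer, Phys. Rev. A
\textbf{83}, 053852 (2011).
\bibitem{diniz} I. Diniz \emph{et al.}, Phys. Rev. A \textbf{84}, 063810
(2011).
\bibitem{putz2014} S. Putz \emph{et al.}, Nat. Phys. \textbf{10}, 720
(2014).
\bibitem{gupta} R. Gupta, F. Mintert, and H. S. Dhar, arXiv:2604.13904.
\bibitem{cai} J.-M. Cai, F. Jelezko, N. Katz, A. Retzker, and M. B. Plenio,
New J. Phys. \textbf{14}, 093030 (2012); arXiv:1206.4430.
\bibitem{julsgaard} B. Julsgaard, C. Grezes, P. Bertet, and K. M{\o}lmer,
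Phys. Rev. Lett. \textbf{110}, 250503 (2013).
\bibitem{grezes} C. Grezes \emph{et al.}, Phys. Rev. X \textbf{4}, 021049
(2014).
\bibitem{bensky} G. Bensky, D. Petrosyan, J. Majer, J. Schmiedmayer, and
G. Kurizki, Phys. Rev. A \textbf{86}, 012310 (2012).
\bibitem{krimer} D. O. Krimer, B. Hartl, and S. Rotter, Phys. Rev. Lett.
\textbf{115}, 033601 (2015).
\bibitem{putz2017} S. Putz \emph{et al.}, Nat. Photonics \textbf{11}, 36
(2017); arXiv:1512.00248.
\bibitem{dolde} F. Dolde \emph{et al.}, Nat. Phys. \textbf{7}, 459 (2011).
\bibitem{burgarth} D. Burgarth, P. Facchi, G. Gramegna, and K. Yuasa,
Quantum \textbf{6}, 737 (2022).
\bibitem{altland} A. Altland and M. R. Zirnbauer, Phys. Rev. B \textbf{55},
1142 (1997).
\bibitem{zhu2014} X. Zhu \emph{et al.}, Nat. Commun. \textbf{5}, 3524
(2014).
\bibitem{simon} B. Simon and T. Wolff, Commun. Pure Appl. Math.
\textbf{39}, 75 (1986).
\bibitem{toyli} D. M. Toyli \emph{et al.}, Proc. Natl. Acad. Sci. USA
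\textbf{110}, 8417 (2013).
\bibitem{neumann} P. Neumann \emph{et al.}, Nano Lett. \textbf{13}, 2738
(2013).
\bibitem{miao} K. C. Miao \emph{et al.}, Science \textbf{369}, 1493 (2020).
\bibitem{viola} L. Viola and E. Knill, Phys. Rev. Lett. \textbf{94}, 060502
(2005).
\bibitem{chen} C. Chen, J.-H. An, H.-G. Luo, C. P. Sun, and C. H. Oh, Phys.
Rev. A \textbf{91}, 052122 (2015).
\bibitem{szabo} Z. Szab\'o, S. Gehr, P. Facchi, K. Yuasa, D. Burgarth, and
D. Lonigro, arXiv:2505.19904.
\end{thebibliography}
\end{document}
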